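# Self-sustained shock oscillations and saturation of the Dyakonov–Shur instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the barotropic Euler equations on an interval, with prescribed density at the entrance and a small prescribed current $M$ at the exit, we construct an exact time-periodic entropy solution with one shock per period. Its amplitude is of order $\sqrt M$, and we compute its waveform and period to leading order. We also prove that a class of perturbations of the unstable steady flow generates global solutions that saturate at this waveform. The main ingredients are a second-order expansion of the focusing of characteristics, an exact shock-fitting construction, and a return map whose slope bounds are slaved to amplitude bounds.

## 1. Introduction

### 1.1. Overall motivation

A steady subsonic current through a channel, with density fixed at the entrance and mass flux fixed at the exit, is unstable however weak it is. Dyakonov and Shur [5] discovered this in 1993 for the electron fluid of a ballistic field effect transistor, and proposed it as a source of terahertz radiation. The proposal rests on a nonlinear prediction: the growth should stop and give way to a periodic oscillation. We establish this for weak currents.

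The available evidence is formal or numerical. Dmitriev, Furman and Kachorovskii [4] developed a weakly nonlinear theory with viscosity and friction. Cheremisin [1] studied the strongly nonlinear regime by simulations and approximate analysis, and attributed saturation to shocks. Mendl, Polini and Lucas [12] found numerically, for a viscous model, a periodic attractor made of alternating shocks and rarefactions. We know of no earlier proof that the inviscid oscillation exists.

The rigorous theory covers neighboring situations. Small smooth solutions decay when the boundary conditions are dissipative [8]. Periodic solutions have been studied under periodic forcing [13, 16]. Temple and Young [15] obtain shock-free periodic sound waves over nonconstant entropy profiles. Here there is no periodic forcing, and the boundary supplies energy that shocks must remove.

Two features make the problem difficult. First, infinitely many eigenvalues cross the imaginary axis together, so the Hopf bifurcation theorem does not apply. Second, each round trip reverses the sign of a wave, so the steepening gained on one round trip is undone on the next. Saturation is therefore decided at cubic order. This cancellation is known at a formal level from the theory of resonance in open pipes [10, 14].

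### 1.2. Main statements

We consider
$$
\partial_t n+\partial_x(nv)=0,\qquad \partial_t(nv)+\partial_x\big(nv^2+P(n)\big)=0,\qquad 0<x<1, \tag{1.1}
$$
$$
n(t,0)=1,\qquad (nv)(t,1)=M. \tag{1.2}
$$
The ends $x=0$ and $x=1$ are called the *source* and the *drain*. The pressure is smooth, and the sound speed $c=\sqrt{P'}$ is normalized by $c(1)=1$. The linearization about the steady state $(1,M)$ has eigenvalues
$$
\frac{1-M^2}{2}\Big(\ln\frac{1+M}{1-M}+\mathrm i\pi(2j+1)\Big),\qquad j\in\mathbb Z .
$$

Set
$$
L(n)=\tfrac12\big(1+nc'(n)/c(n)\big),\qquad \ell=L(1),\qquad \ell_1=L'(1),\qquad b=3\ell^2+\ell-\ell_1 .
$$
**We assume throughout that $\ell>0$ and $b>0$.** This holds for $P=n^\gamma/\gamma$ with any $\gamma\ge1$, since then $\ell=(\gamma+1)/4$ and $\ell_1=0$. The shallow water model of [5] is $\gamma=2$, for which $b=39/16$.

We use the Riemann invariants
$$
w=v-M+f,\qquad z=v-M-f,\qquad f=\int_1^n \frac{c(n')}{n'}\,dn' .
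$$

A *one-shock oscillation* with impact times $(t_m)$ is a bounded weak solution with the following structure. Between $t_m$ and $t_{m+1}$ a single Lax shock of the first family is born inside the channel. It reaches the source at time $t_{m+1}$ and is reflected as a centered rarefaction. Away from these shocks and the points $(t_m,0)$, the solution is locally Lipschitz and satisfies (1.2) pointwise. Our shocks are weak, so these are entropy solutions.

Let $\tau_m$ be the time taken by the leading edge of the $m$-th rarefaction to reach the drain and return. The $m$-th *waveform* is the continuous function $u_m$ on $[0,1]$ defined by
$$
v(t_m+\tau_m y,0)=M-\sqrt M\,u_m(y),\qquad 0<y\le1 .
$$
The limiting waveform $u_*:[0,1]\to[A_*/2,A_*]$ is the increasing function given by
$$
A_*=\frac{8}{\sqrt{b\,(3-2\ln2)}},\qquad y=F(u_*(y)),\qquad F(u)=\frac b{16}\Big(u^2-\frac{A_*^2}4-\frac{A_*^2}2\ln\frac{2u}{A_*}\Big).
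$$
We measure the distance to it by
$$
\Delta(u)=|u(0)-A_*/2|+|u(1)-A_*|+\|u-u_*\|_{L^1(0,1)} .
$$

**Theorem 1.** *There exist positive $M_0$ and $C$ such that, for $0<M<M_0$, problem (1.1)–(1.2) has a time-periodic one-shock oscillation with exactly one impact per period. Its period $T$ and waveform $u$ satisfy*
$$
|T-4|\le CM,\qquad \Delta(u)\le C\sqrt M .
$$

**Theorem 2.** *For every $\eta\in(0,1)$ there exist positive $M_0$, $C$, $\kappa$ such that the following holds for $0<M<M_0$. Let $w_0,z_0$ be nonincreasing Lipschitz data that satisfy the drain condition and*
$$
\eta\sqrt M\le w_0,\,-z_0\le \sqrt M/\eta,\qquad |w_0'|,\,|z_0'|\le \sqrt M/\eta .
$$
*Then these data generate a global one-shock oscillation, with $t_0=0$ and*
$$
|t_{m+1}-t_m-4|\le CM,\qquad \Delta(u_m)\le C\big(e^{-\kappa Mm}+\sqrt M\big),\qquad m\ge0 .
$$

**Remark 1.1.** Theorem 2 covers a sudden uniform change of density, $(n,v)=(n_0,M/n_0)$, where $|n_0-1|$ is any fixed multiple of $\sqrt M$, however small. This is immediate for $n_0>1$. For $n_0<1$, a shock between constant states leaves the source and is reflected at the drain as a shock. When it returns, the channel is in a uniform state with current $M$ and density $2-n_0+O(M)$, and the theorem applies from then on.

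**Remark 1.2.** The waveform has a heuristic explanation, which the proof does not use. In the slow time $Mm$, the rescaled signal should follow a scalar balance law with flux $bu^3/3$ and source $4u$. The function $u_*$ is one half of an antiperiodic traveling wave of that law. Its jumps, from $\pm A_*$ to $\mp A_*/2$, are sonic on one side.

The proof follows the centered rarefaction through two round trips. It comes back as a compression that focuses slightly before reaching the source. The resulting shock lives for a time $O(\sqrt M)$ and absorbs most of the fan, and the part that escapes renews the waveform.

We control the return map at two levels. Slopes remain bounded as long as amplitudes do, and amplitudes obey a separate contracting estimate. Slaving derivatives to lower-order quantities is the principle of high-frequency damping, used for Riemann shocks by Faye and Rodrigues [6]. The tools we use are characteristic coordinates [2], Lax's integrating factor [11], an exact version of Friedrichs' shock fitting [7], and Horn's fixed point theorem [9].

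### 1.3. Outline and perspectives

Theorem 2 gives convergence up to a relative error $O(\sqrt M)$. We do not prove uniqueness of the periodic orbit or exact convergence to it. Data with several fronts, large currents and Ohmic friction are also left open.

Section 2 studies the flow before breaking, and Section 3 fits the shock. Section 4 combines the two and proves the theorems. The appendix computes the first correction to the period.

## 2. Propagation before breaking

Set $\epsilon=\sqrt M$ and $\nu=4b/\ell$. Fix $\delta>0$ with $3\delta\le A_*/4$ and $2A_*\le1/(3\delta)$. Put $B=\nu/\delta$ and let $K\ge1$. We denote by $\mathcal S$ the set of Lipschitz functions on $[0,1]$ such that
$$
\delta\le u\le1/\delta, \tag{2.1}
$$
$$
u'\ge0\ \text{ on }[0,1-B\epsilon],\qquad |u'|\le\min(\epsilon^{-3},\Lambda),\qquad \Lambda(y)=\frac Ky+\frac K\epsilon\,(y-1+B\epsilon)_+ . \tag{2.2}
$$
This set is convex and compact in $\mathscr C^0([0,1])$. We call $[0,1-B\epsilon]$ the *bulk* and its complement the *layer*.

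Constants $C$ and $O(\cdot)$ may depend on $\delta$ and $K$. Positive constants $C_0$ and $\kappa_0$ depend on $\delta$ but **not on $K$**. All of them may change from line to line, and $\epsilon$ is small in terms of $\delta$ and $K$.

### 2.1. Characteristic variables

The speeds $\lambda_\pm=v\pm c$ satisfy $\partial_w\lambda_+=\partial_z\lambda_-=L$ and $\partial_z\lambda_+=\partial_w\lambda_-=1-L$. For states of size $O(\epsilon)$,
$$
\lambda_+=1+\ell w+(1-\ell)z+O(\epsilon^2),\qquad \lambda_-=-1+(1-\ell)w+\ell z+O(\epsilon^2).
$$
Put $k=\lambda_+/|\lambda_-|$. The boundary conditions read $w=z$ at the source and $z=h(w)$ at the drain, with $h(0)=0$. Since $d(nv)=\frac n{2c}(\lambda_+dw-\lambda_-dz)$, at the drain we have
$$
h'=-k,\qquad k=1+2\epsilon^2+O(\epsilon^3),\qquad dk/dw=O(\epsilon^2).
$$

Label right-moving characteristics by $\alpha$ and left-moving ones by $\beta$. Then $w=W(\alpha)$, $z=Z(\beta)$, and
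$$
x_\beta=\lambda_+t_\beta,\qquad x_\alpha=\lambda_-t_\alpha . \tag{2.3}
$$
The functions $W,Z$ will always be Lipschitz, with size and total variation $O(\epsilon)$. The compatibility condition for (2.3) is $2c\,t_{\alpha\beta}=L(Z't_\alpha-W't_\beta)$. With
$$
E=\sqrt{nc},\qquad G=\frac{LE}{2c},\qquad p=Et_\alpha,\qquad q=Et_\beta,
$$
and since $\partial_f\ln E=L/c$, it becomes
$$
p_\beta=-W'G\,t_\beta,\qquad q_\alpha=Z'G\,t_\alpha . \tag{2.4}
$$
We record that $G=\ell/2+G_1f+O(f^2)$, where
$$
G_1=\tfrac12\big(\ell_1+\ell(1-\ell)\big)=\ell^2+\ell-b/2 .
$$

A *ray* is a characteristic continued through its reflections, with its label kept up to translation. At both boundaries $dx=0$, which gives $p=kq$. If $\Theta$ denotes time along the source and a dot denotes the derivative in the label, then $\dot\Theta=2p/\lambda_+=2q/|\lambda_-|$.

Given $W$ and $Z$, system (2.4) is linear. We use it with Cauchy or Goursat data that are bounded and $O(1)$ in $L^1$, and with a bounded number of reflections. Its coupling terms have operator norm $O(\epsilon)$ for the norm below. Picard iteration therefore gives a unique solution, which is bounded and satisfies
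$$
\int\sup_\beta|p|\,d\alpha+\int\sup_\alpha|q|\,d\beta=O(1). \tag{2.5}
$$
We call the resulting Lipschitz map $(t,x)$ a *formal solution*. Where $p$ and $q$ are bounded below by a positive constant, it is locally bi-Lipschitz and defines a Lipschitz solution of (1.1). By (2.5), along any characteristic joining the two boundaries,
$$
\int dt=1+O(\epsilon),\qquad \int G\,dt=\ell/2+O(\epsilon). \tag{2.6}
$$

### 2.2. Round trips

The cubic balance requires one more order than (2.6).

**Lemma 2.1.** *In a formal solution, consider a round trip leaving the source with value $R$. The region it encloses may contain a Rankine–Hugoniot discontinuity that the ray does not cross. Then, along the ray,*
$$
\int dt=2-2\ell R+O(\epsilon^2),\qquad \int G\,dt=\ell+(\ell-b/2)R+O(\epsilon^2).
$$

*Proof.* By (2.3), the momentum form $nv\,dx-(nv^2+P(n)-P(1))\,dt$ is closed in the $(\alpha,\beta)$ plane. Its integrals along the two sides of a shock agree. Up to $O(\epsilon^2)dt$, it equals $0$ on the source, $z\,dt$ on the outward leg and $-w\,dt$ on the return leg. Hence
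$$
Y:=\int_{\rm out}z\,dt=\int_{\rm return}w\,dt+O(\epsilon^2).
$$
We have $w=R$ on the outward leg and $z=-R+O(\epsilon^3)$ on the return leg. Integrating $dx=\lambda_\pm dt$ shows that the two legs last $1-\ell R\mp(1-\ell)Y+O(\epsilon^2)$. The integrals of $f$ along them are $(R\mp Y)/2+O(\epsilon^2)$. Adding them and using $G_1-\ell^2=\ell-b/2$ gives both formulas. ∎

Now follow rays leaving the source at time $\Theta(s)$ with value $R(s)$ through two round trips, that is, four legs. Let $p_0=\lambda_+\dot\Theta/2$ be the initial value of $p$. Let $k_1,k_2$ be the values of $k$ at the two visits to the drain, and $k_s=1-2R+O(\epsilon^2)$ its value at the intermediate visit to the source. Write $I_j$ for the integral of $G\,dt$ over the part of leg $j$ traveled so far.

By (2.4), $p$ on the odd legs and $q$ on the even legs have the form
$$
\Pi\,p_0-\dot R\,J,\qquad \Pi=1+O(\epsilon),\qquad J=O(1), \tag{2.7}
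$$
where $J$ equals successively
$$
J_1=I_1,\quad J_2=k_1^{-1}J_1+k_1I_2,\quad J_3=k_sJ_2-k_1I_3,\quad J_4=k_2^{-1}J_3-k_1k_2I_4 . \tag{2.8}
$$
At the end of the fourth leg, Lemma 2.1 gives
$$
J=(1-2R)\big(\ell+(\ell-\tfrac b2)R\big)-\big(\ell-(\ell-\tfrac b2)R\big)+O(\epsilon^2)=-bR+O(\epsilon^2). \tag{2.9}
$$

Let $\hat\Theta$ and $\hat R=h(h(R))$ be the arrival time and value. The coefficient of $d\Theta$ in $d\hat\Theta$ is
$$
\frac{1+M+R}{1-M-\hat R}\cdot\frac{1+M+h(R)}{1-M-h(R)}\cdot\frac1{k_1k_2}=1+O(\epsilon^3).
$$
Therefore
$$
d\hat R=\big(1+4\epsilon^2+O(\epsilon^3)\big)dR,\qquad d\hat\Theta=\big(1+O(\epsilon^3)\big)d\Theta+\big(2bR+O(\epsilon^2)\big)dR. \tag{2.10}
$$

We call a ray *flat* if $|\dot R|\le C\epsilon\dot\Theta$. On a flat ray, (2.7) equals $(1+O(\epsilon))p_0$, which is positive.

### 2.3. Focusing of the fan

To $u\in\mathcal S$ we associate $a=h^{-1}(-\epsilon u(1))=\epsilon u(1)+O(\epsilon^3)$ and two families of rays.

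- For $0\le s\le1/2$, $\Theta=0$ and $R$ decreases affinely from $a$ to $-\epsilon u(0)$. This is the *fan*.
- For $1/2\le s\le1$, with $y=2s-1$, we set $\Theta=\tau y$ and $R=-\epsilon u(y)$.

Rays with $y\ge1/2$ are flat, and rays of the fan or the bulk have $\dot R\le0$.

Solve (2.3) on $0\le\alpha\le\beta\le1$, with $W=Z=R$ and $(t,x)=(\Theta,0)$ on the diagonal. The part $\beta\le1/2$ collapses to the center of the fan. The solution is proportional to $\tau$, and $x(0,1)=(1+O(\epsilon))\tau/2$. We choose $\tau$ so that $x(0,1)=1$. By Lemma 2.1,
$$
\tau=2-2\ell a+O(\epsilon^2). \tag{2.11}
$$
Then set $R(s+1)=h(R(s))$ and continue the formal solution to $0\le\alpha\le\beta\le\min(\alpha+1,3)$. The drain is $\beta=\alpha+1$, and the fourth leg of ray $s$ is $\beta=s+2$. For $\beta\ge2$, put $\zeta(\beta)=Z(2)-Z(\beta)$.

**Proposition 2.2.** *On $\beta=2$, the function $J_4$ vanishes at exactly one point $\alpha_0\in(1,2)$. Moreover:*

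1. *$x_0:=x(\alpha_0,2)=\nu a/2+O(\epsilon^2)$, and the rays $s\ge\alpha_0-1$ belong to the layer.*
2. *On $\alpha=\alpha_0$, $\beta\ge2$, we have $q=(b+O(\epsilon))\zeta\zeta_\beta$ for rays of the fan, and $q\ge(b-C\epsilon)\zeta\zeta_\beta+p_0/2$ for rays of the bulk.*
3. *On $\{\alpha\le\alpha_0\}\cup\{\beta\le2\}$, $p$ and $q$ are locally bounded below by positive constants, away from $\{\beta\le1/2\}$ and $(\alpha_0,2)$.*

*Proof. The initial triangle.* Each ray is flat or has $\dot R\le0$. In the second case, for $\beta\le1$,
$$
p=p(\alpha,\alpha)+|\dot R(\alpha)|\int_\alpha^\beta\frac L{2c}\,q\,d\beta',\qquad q=q(\beta,\beta)+|\dot R(\beta)|\int_\alpha^\beta\frac L{2c}\,p\,d\alpha' .
$$
The norm (2.5) of the negative parts of $(p,q)$ is thus at most $C\epsilon$ times itself, so these parts vanish. The same formulas then give strict positivity for $\beta>1/2$.

*The first three legs.* Throughout the formal solution, the negative parts of $p,q$ are bounded by $C|\dot R|$. So $t$ has negative variation $O(\epsilon)$ along every characteristic. With (2.6) and (2.8), this gives $J\ge\ell/3$ on the second and third legs. First legs therefore meet only characteristics with $q\ge0$, and $J$ increases along them. This proves positivity on the first three legs.

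*The fourth leg.* For $\alpha\le2$ a fourth leg meets only third legs, so $J$ is strictly decreasing in $\alpha$ there. From any point of a fourth leg to its end, $\int|dt|\le2|x|+O(\epsilon)$. Integrating backward from (2.9), we get
$$
J=\frac\ell2\,x-bR+O(\epsilon^2+\epsilon|x|). \tag{2.12}
$$
Taking $s=0$ yields $\alpha_0$ and the value of $x_0$. We have $t(2,2)-t(\alpha_0,\alpha_0)=2x_0+O(\epsilon^2)$, and a round trip changes the spacing of flat rays by a factor $1+O(\epsilon)$. So the ray $\alpha_0-1$ has $1-y=x_0+O(\epsilon^2)<B\epsilon$. This proves (1).

Let $J^0(s)$ be the value of $J_4$ at $\alpha=\alpha_0$. Since $x\ge-C\epsilon$, (2.12) gives $J^0\ge-C\epsilon$. The negative variation of $x$ along $\alpha=\alpha_0$ is then $O(\epsilon^2)$, so $x\ge x_0-C\epsilon^2$ there for $\beta\ge2$. Using (2.12) again,
$$
J^0\ge b(a-R)-C\epsilon^2 .
$$
Outside the fan $a-R\ge\delta\epsilon$, and the claim of (2) for the bulk follows from (2.7).

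*The fan.* Here $p_0=0$ and $x(\alpha_0,s+2)=O(\epsilon)$, so $J^0=O(\epsilon)$. We differentiate (2.8) in $s$, using
$$
d(G\,dt)=\tfrac12G_f\,(W't_\beta+Z't_\alpha)\,d\alpha\wedge d\beta .
$$
Up to errors $O(\epsilon)|\dot R|$, the contributions are as follows.

- The interior terms give $G_1\dot R/2$ for each of $\dot I_1,\dot I_2$, and $-G_1\dot R/2$ for each of $\dot I_3,\dot I_4$.
- The endpoint terms vanish at departure, cancel at the drain, and are negligible at $\alpha=\alpha_0$ because $J^0=O(\epsilon)$.
- The time of the intermediate visit to the source has derivative $-2\ell\dot R$. This adds $-\ell^2\dot R$ to $\dot I_2$ and $\ell^2\dot R$ to $\dot I_3$.
- The derivative of $k_s$ contributes $-2\ell\dot R$.

Altogether,
$$
\dot J^0=\big(2G_1-2\ell^2-2\ell+O(\epsilon)\big)\dot R=(b+O(\epsilon))|\dot R| .
$$
As $J^0(0)=0$, this completes (2). Finally $J_4\ge J^0$ for $\alpha\le\alpha_0$, strictly when $\alpha<\alpha_0$, which completes (3). ∎

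## 3. The shock-fitting problem

The formal solution folds at $(\alpha_0,2)$, and we now replace the fold by a shock.

We use the classical description of weak shocks [3, Chapter 8]. Given a left state $(w^-,z^-)$ and a right value $z^+=z^--\sigma$ with $\sigma$ small, the first Hugoniot curve determines $w^+$ and the speed $\Sigma$ smoothly. One has $w^+-w^-=\sigma^3\Phi$ with $\Phi$ smooth, and $\Sigma$ is the mean of the two values of $\lambda_-$ up to $O(\sigma^2)$. In particular
$$
\lambda_-(w^-,z^-)-\Sigma=(\ell/2+O(\epsilon))\sigma,\qquad \Sigma-\lambda_-(w^+,z^+)=(\ell/2+O(\epsilon))\sigma, \tag{3.1}
$$
so $\sigma>0$ gives a Lax shock.

**Proposition 3.1.** *A Lax shock starts at the image of $(\alpha_0,2)$, has on its left the solution constructed in $\{\beta\le2\}$, and reaches the source at a label $\alpha_1\in(\alpha_0,2)$. It absorbs from the right the characteristics $2\le\beta\le\beta_1$. The solution extends to the triangle bounded by the shock, $\alpha=\alpha_0$ and $\beta=\beta_1$, and is locally Lipschitz there except at the starting point. Moreover:*

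1. *$\zeta(\beta_1)\le\frac32a+C\epsilon^2$, and $\zeta(\beta_1)=\frac32a+O(\epsilon^2)$ if $\beta_1$ belongs to the fan.*
2. *$\kappa_0\epsilon^2\le t(2,2)-t(\alpha_1,\alpha_1)\le C\epsilon^2$.*
3. *When a characteristic $\alpha\in(\alpha_0,\alpha_1)$ crosses the shock, $p$ is multiplied by $1+O(\epsilon^2)$, and $W$ jumps by $\phi=O(\epsilon^3)$ with $|\phi_\alpha|\le C_0\epsilon^2p$.*

### 3.1. Construction

Shift time so that the starting point is $(0,x_0)$. The image $\Omega$ of $\{7/4\le\alpha\le\beta\le2\}$ involves only flat rays, so $(w,z)$ has Lipschitz constant $O(\epsilon)$ on it. Extend it to a function $U^-=(w^-,z^-)$ on the plane, with size and Lipschitz constant $O(\epsilon)$.

Relabel the incoming characteristics by
$$
r=\int_2^\beta\frac{q(\alpha_0,\beta')}{b\,\zeta(\beta')}\,d\beta',\qquad 0\le r\le r_*:=2\epsilon/\delta^3 .
$$
By Proposition 2.2(2), this range contains the fan and otherwise only rays with $y=O(\epsilon^2)$. In the new label, $q=b\zeta$ on $\alpha=\alpha_0$, and
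$$
0\le\zeta'\le1+C\epsilon,\qquad \zeta\ge\kappa_0r,\qquad \zeta'=1+O(\epsilon)\ \text{ on the fan}. \tag{3.2}
$$

The unknown is the point $(\xi(r),X(r))$ where characteristic $r$ meets the shock, with $(\xi,X)(0)=(0,x_0)$. Take a candidate with derivatives $O(1)$. The left state $U^-(\xi,X)$ and the right value $Z(r)$ determine $\sigma=\zeta+O(\epsilon r)$, the speed $\Sigma$, and a function $w^+$ with Lipschitz constant $O(\epsilon)$.

Give the label $\rho$ to the right-moving characteristic that leaves the shock at $r=\rho$. On $0\le\rho\le r\le r_*$, solve (2.4) with $W=w^+(\rho)$, with $q=b\zeta$ on $\rho=0$, and with $p+q=E\xi'$ on the diagonal. Then
$$
q(\rho,r)=b\zeta(r)-\zeta'(r)\int_0^\rho G\,t_\rho\,d\rho',\qquad t(\rho,r)=\xi(\rho)+\int_\rho^r\frac qE\,dr', \tag{3.3}
$$
with $q=O(r)$ and $t_\rho=\xi'+O(\epsilon)$.

Along the diagonal, (2.3) gives $dx/dr=\lambda_-\xi'+2cq/E$. The conditions left to satisfy are therefore
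$$
X'=\Sigma\xi',\qquad H\xi'=q(r,r),\qquad H:=\frac E{2c}(\Sigma-\lambda_-)=\frac\ell4\zeta+O(\epsilon r),
$$
with $H$ evaluated on the right state. By (3.3),
$$
q(r,r)=b\zeta-\zeta'\Big(\frac\ell2\xi+\mathcal E\Big),\qquad \mathcal E=\int_0^r\Big(G-\frac\ell2\Big)t_\rho\,d\rho-\frac\ell2\,t(0,r)=O(\epsilon r).
$$
Thus the second condition reads
$$
\zeta\xi'+2\zeta'\xi=(\nu+e)\zeta,\qquad e=\frac4{\ell\zeta}\Big[\Big(\frac\ell4\zeta-H\Big)\xi'-\zeta'\mathcal E\Big]=O(\epsilon). \tag{3.4}
$$

We solve it by iterating the map $(\xi,X)\mapsto(\tilde\xi,\tilde X)$ defined by
$$
\tilde\xi=\zeta^{-2}\int_0^r(\nu+e)\zeta^2\,dr',\qquad \tilde X=x_0+\int_0^r\Sigma\,\tilde\xi'\,dr' .
$$
By (3.2), $\|\tilde\xi'\|_\infty\le C_0\|\nu+e\|_\infty$. So a ball of fixed large radius for the norm $\|\xi'\|_\infty+\|X'\|_\infty$ is invariant.

Consider two candidates at distance $d$. On $[0,r]$, their functions $U^-$, $w^+$, $\Sigma$ and $H$ differ by $O(\epsilon rd)$. Let $\mu$ be the largest difference of their functions $t$ on the triangle up to $r$. Integrating by parts in the first formula of (3.3) bounds the difference of the $q$'s by $C(\mu+\epsilon r^2d)$. The second formula then gives
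$$
\mu\le rd+Cr(\mu+\epsilon r^2d),
$$
so $\mu\le2rd$. Since $G-\ell/2$ has size and variation $O(\epsilon)$, another integration by parts bounds the difference of the $\mathcal E$'s by $C\epsilon rd$. The $e$'s thus differ by $O(\epsilon d)$, and the map is a contraction.

The same argument gives uniqueness in the ball on every interval $[0,r']$.

### 3.2. Estimates up to impact

At the fixed point, (3.2) and (3.4) give
$$
\xi\ge(\nu/3-C\epsilon)\zeta,\qquad\text{and on the fan}\quad \xi=(\nu/3+O(\epsilon))\zeta,\quad \xi'=\nu/3+O(\epsilon). \tag{3.5}
$$
Also $X=x_0-\xi+O(\epsilon^2)$. As long as $X\ge0$ we thus have $\xi\le\nu a/2+C\epsilon^2$. Beyond the fan $\zeta\ge a+\epsilon u(0)-C\epsilon^3$, so there
$$
\xi'\ge\nu(1-a/\zeta)-C\epsilon\ge\nu\delta^2/3 .
$$
It follows that $X$ decreases strictly to zero at some $r_1<r_*$, which defines $\beta_1$. At that point $\xi(r_1)=\nu a/2+O(\epsilon^2)$, and (3.5) proves (1).

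For $0<r\le r_1$ we have $\sigma>0$, $t_\rho>0$, and $q(\rho,r)\ge q(r,r)=H\xi'>0$. So the shock is admissible and the solution behind it does not fold.

Let $D(t)$ be the position of the characteristic $\beta=2$, continued as an integral curve of $\lambda_-(U^-)$, minus that of the shock. By (3.1),
$$
\frac{dD}{dt}=(\ell/2+O(\epsilon))\sigma+O(\epsilon)D,\qquad D(0)=0 .
$$
Hence $D>0$ for $t>0$. The shock therefore stays in $\Omega$ until impact, and the extension of $U^-$ plays no role. For $t\le\nu a/4$, (3.5) gives $\sigma=(3/\nu+O(\epsilon))t$. So $\kappa_0\epsilon^2\le D\le C\epsilon^2$ at impact, which proves (2).

On either side of the shock,
$$
(\lambda_+-\Sigma)\,dt=\frac{2c}E\,p\,d\alpha .
$$
Thus $\alpha$ increases along the shock, and $p$ jumps in the same ratio as $(E/c)(\lambda_+-\Sigma)$. At fixed $w$ and $\Sigma$, the logarithmic derivative of this quantity in $z$ is
$$
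-\frac{1-L}{2c}+\frac{1-L}{\lambda_+-\Sigma}=O(\sigma).
$$
The ratio is therefore $1+O(\epsilon^2)$. Finally $\phi=\sigma^3\Phi$, where $\sigma\le C_0\epsilon$, and $|d\sigma/dt|\le C_0$ by the lower bound on $\xi'$. This gives (3) and completes the proof of Proposition 3.1. ∎

## 4. Saturation and periodicity

### 4.1. The return map

We continue the solution for $\alpha_0\le\alpha\le\alpha_1$ and $\beta\ge\beta_1$ up to the drain, with $W$ replaced by $W+\phi$. At the impact point we insert a new fan. Its values decrease from $(W+\phi)(\alpha_1)>0$ to $Z(\beta_1)<0$, and it has $p=0$ on $\beta=\beta_1$. We then continue, with reflection at the source, until its leading edge has returned. These are linear problems of the type solved in Section 2.1.

The *surviving* rays are those with $\beta_1-2\le s\le\alpha_1-1$. We describe a ray by its value $u=-R/\epsilon$ and its position $\theta=\tau y$, with $\theta=0$ in the fan. Hats denote the same quantities after two round trips, with time measured from the new impact.

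By Proposition 3.1(1),
$$
\hat u(0)\le \tfrac12u(1)+C\epsilon,\qquad\text{and surviving rays of the fan have } u\ge\tfrac12u(1)-C\epsilon . \tag{4.1}
$$
In particular every surviving ray has $u\ge\delta/3$.

Surviving rays of the fan and the bulk do not cross the shock, by Proposition 2.2(1). For them (2.10) gives
$$
\begin{aligned}
\hat u&=\big(1+4\epsilon^2+O(\epsilon^3)\big)u,\qquad d\hat u=\big(1+4\epsilon^2+O(\epsilon^3)\big)du,\\
d\hat\theta&=\big(1+O(\epsilon^3)\big)d\theta+\epsilon^2\big(2bu+O(\epsilon)\big)du .
\end{aligned}\tag{4.2}
$$

Rays of the layer are flat. For them we repeat the computation of (2.10), using Proposition 3.1(3) at the crossing and the bound $J=O(\epsilon)$ at arrival, which follows from (2.6). This gives
$$
\hat u=u+O(\epsilon^2),\qquad d\hat\theta=\big(1+O(\epsilon^2)\big)d\theta,\qquad |d\hat u-du|\le C_0\epsilon\,d\theta . \tag{4.3}
$$

So $\hat\theta$ increases strictly from $0$ to some $\hat\tau$. Expressing $\hat u$ as a function of $\hat y=\hat\theta/\hat\tau$ defines the new waveform $\mathcal Tu$.

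We check that no other fold has appeared. By uniqueness, the solution on the triangle bounded by the new leading ray is the one that Section 2.3 associates with $\mathcal Tu$. Each new ray is flat or has $d\hat R\le0$, so the first step in the proof of Proposition 2.2 gives positivity there. In the strip $\alpha_0\le\alpha\le\alpha_1$, $\beta\ge\beta_1$, we have $p>0$ by flatness. There $q>0$ on flat rays. On the other rays, $q$ is nonincreasing in $\alpha$ and positive at $\alpha_1$.

Consequently the characteristics $0\le\alpha\le\alpha_1$ are graphs over $0\le x\le1$, continuous and increasing in $\alpha$. They sweep the region between the leading edges of the two fans. Successive regions fit together, so **an orbit of $\mathcal T$ that stays in $\mathcal S$ defines a one-shock oscillation**. By Lemma 2.1 and Proposition 3.1(2), consecutive impacts are separated by a time $4+O(\epsilon^2)$.

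**Lemma 4.1.** *The map $\mathcal T:\mathcal S\to\mathscr C^0([0,1])$ is continuous.*

*Proof.* Fix $\epsilon$ and take a uniformly convergent sequence in $\mathcal S$. The formal solutions, shock curves and states are uniformly Lipschitz in their labels, and the relabelings are uniformly bi-Lipschitz. Along a subsequence they all converge uniformly, and their derivatives converge weakly-$*$.

Equations (2.3) and $dX=\Sigma\,d\xi$ are linear in the derivatives, with uniformly convergent coefficients, so they pass to the limit. So do the integrals defining $J$. The linear problems have unique solutions, as does the shock problem in its ball. The labels $\alpha_0$ and $r_1$ are zeros of strictly monotone functions.

Every such limit is therefore the construction associated with the limiting waveform. The new waveforms are uniformly Lipschitz by (4.2)–(4.3), so they converge uniformly. ∎

### 4.2. Slope estimates

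**Proposition 4.2.** *If $K$ is large enough in terms of $\delta$, then $\mathcal Tu$ satisfies (2.2) for every $u\in\mathcal S$. Surviving rays of the layer remain in the layer, and $(\mathcal Tu)(1)=u(1)+O(\epsilon^2)$.*

*Proof.* By Proposition 3.1(2), the last surviving ray has $\kappa_0\epsilon^2\le1-y\le C\epsilon^2$. Hence $\hat u(1)=u(1)+O(\epsilon^2)$, and (2.11) gives $\hat\tau=\tau+O(\epsilon^2)$.

For a ray of the layer, integrating (4.3) from the last surviving ray gives
$$
1-\hat y\le(1+C\epsilon^2)(1-y-\kappa_0\epsilon^2),\qquad\text{so}\qquad \hat y\ge y+\kappa_0\epsilon^2/2 .
$$
The ray thus stays in the layer. Since $\Lambda'\ge K/(2\epsilon)$ there, for large $K$ we obtain
$$
|\hat u'(\hat y)|\le\Lambda(y)+C_0\epsilon\le\Lambda(\hat y).
$$

For the other rays, (4.2) gives $0\le d\hat u\le C_0\epsilon^{-2}d\hat\theta$. This proves monotonicity on the new bulk and the bound by $\epsilon^{-3}$. These rays satisfy $\theta\,du\le K\,d\theta$, and integrating (4.2) gives $\hat\theta\le\theta+C_0\epsilon^2$. Therefore
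$$
\hat\theta\,d\hat u\le\theta\,du+C_0\epsilon^2du,\qquad K\,d\hat\theta\ge(1-C\epsilon^3)\,\theta\,du+\tfrac12Kb\delta\,\epsilon^2du .
$$
For large $K$ it follows that $\hat y\,\hat u'\le K$. ∎

We fix such a $K$. Only (2.1) remains to be propagated.

### 4.3. Amplitude estimates

**Proposition 4.3.** *There exists $\kappa>0$ such that, if $u_0\in\mathcal S$ and $3\delta\le u_0\le1/(3\delta)$, then $u_m=\mathcal T^mu_0$ belongs to $\mathcal S$ for all $m$, and*
$$
\Delta(u_m)\le C\big(e^{-\kappa\epsilon^2m}+\epsilon\big).
$$

*Proof.* Write $A_m=u_m(1)$ and $\chi=\frac23\ln2<1$, so that $64/(3b)=(1-\chi)A_*^2$. Suppose that $u_j\in\mathcal S$ and $\frac52\delta\le A_j\le2/(3\delta)$ for all $j<m$. Then $u_m$ satisfies (2.2), and so equals $A_m+O(\epsilon)$ on the layer.

*History of a ray.* Trace a ray of the bulk of $u_m$ backward. By Proposition 4.2, it stays in the bulk until its birth, either on the graph of $u_0$ or in the fan of some step $j<m$. Let $u_{\rm b},\theta_{\rm b}$ be its value and position at birth. By (4.1),
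$$
\delta\le u_{\rm b}\le\frac1{3\delta}+C\epsilon,\qquad u_{\rm b}=\tfrac12A_j+O(\epsilon)\quad\text{if the ray is born in a fan with } j\ge1 . \tag{4.4}
$$
Its value grows by a factor at least $1+3\epsilon^2$ at each step and remains below $2/\delta$. Its age is therefore at most some $N=\lceil C_0\epsilon^{-2}\rceil$.

At age $i$, (4.2) gives $u=(1+O(\epsilon))e^{4\epsilon^2i}u_{\rm b}$, and likewise for $du$. Summing the geometric series in the last relation of (4.2), we find
$$
d\theta=(1+O(\epsilon))\,d\theta_{\rm b}+\frac b4\Big(u-\frac{u_{\rm b}^2}u+O(\epsilon)\Big)du . \tag{4.5}
$$
Here $u_{\rm b}\le u$ and $d\theta_{\rm b}\ge0$, with $d\theta_{\rm b}=0$ for rays born in a fan. The integral of $d\theta$ over the bulk is $2+O(\epsilon)$.

*Confinement.* By (4.1), $u_m(0)\le A_m/2+C\epsilon$. Integrating (4.5) over the values above $A_m/2$ gives
$$
A_m^2\le(1-\chi)A_*^2+\chi\,(2\sup u_{\rm b})^2+C\epsilon .
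$$
Since $A_*\le1/(6\delta)$, (4.4) yields $A_m\le2/(3\delta)$.

If a ray from the graph of $u_0$ is still in the bulk, then $A_m\ge3\delta-C\epsilon$. Otherwise (4.5) gives $2\le bA_m^2/8+C\epsilon$, so $A_m\ge A_*/2\ge3\delta$. With (4.4), these bounds give $\delta\le u_m\le1/\delta$, and the induction is complete.

*Convergence.* Let $m>N$. Every ray of the bulk was then born in a fan $j$ with $1\le m-N\le j<m$.

If the first ray was born at step $j$, then $u_m(0)=\frac12e^{4\epsilon^2(m-j)}A_j+O(\epsilon)$. Rays keep their order and new ones enter at $y=0$. So the last ray of the bulk already existed at step $j$, with value at most $A_j+C\epsilon$. This shows $A_m\le2u_m(0)+C\epsilon$, and hence
$$
u_m(0)=\tfrac12A_m+O(\epsilon). \tag{4.6}
$$

Integrating (4.5) over the whole bulk and using (4.4), we obtain
$$
|A_m^2-A_*^2|\le\chi\max_{m-N\le j<m}|A_j^2-A_*^2|+C\epsilon .
$$
Iterating over blocks of length $N$ gives $|A_m-A_*|\le C\mu_m$, where $\mu_m=e^{-\kappa\epsilon^2m}+\epsilon$.

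Now $u_{\rm b}=A_*/2+O(\mu_m)$ throughout the bulk. Integrating (4.5) up to an arbitrary ray gives $y=F(u_m(y))+O(\mu_m)$. Truncating $u_m$ to $[A_*/2,A_*]$ changes it by $O(\mu_m)$, and the truncated function has the form $u_*(y+O(\mu_m))$. Since $u_*$ is monotone, $\|u_m-u_*\|_{L^1}\le C\mu_m$. For $m\le N$ the estimate holds after enlarging $C$. ∎

### 4.4. Proofs of the main statements

Horn's theorem [9, Theorem 6] reads as follows. Let $S_0\subset S_1\subset S_2$ be nonempty convex subsets of a Banach space, with $S_0,S_2$ compact and $S_1$ relatively open in $S_2$. Let $\mathcal T$ be a continuous map from $S_2$ to the space. Suppose that, for some $m$, $\mathcal T^jS_1\subset S_2$ for $1\le j<m$ and $\mathcal T^jS_1\subset S_0$ for $m\le j<2m$. Then $\mathcal T$ has a fixed point in $S_0$.

*Proof of Theorem 1.* Take $S_2=\mathcal S$ and
$$
S_1=\{u\in\mathcal S:\ 3\delta<u<1/(3\delta)\},\qquad S_0=\{u\in\mathcal S:\ A_*/3\le u\le3A_*/2\}.
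$$
Every $u\in\mathcal S$ satisfies $u(0)-C\epsilon\le u\le u(1)+C\epsilon$. Lemma 4.1 and Proposition 4.3 therefore verify Horn's hypotheses for large $m$. By Section 4.1, the fixed point defines a periodic one-shock oscillation with $T=4+O(M)$. Letting $m\to\infty$ in Proposition 4.3 gives $\Delta(u)\le C\sqrt M$. ∎

*Proof of Theorem 2.* Choose $\delta$ with $3\delta\le\eta/2$, and $K\ge5/\eta$. Label the characteristics leaving $t=0$ by $\alpha=-x$ and $\beta=x$, so that initially $t_\alpha=t_\beta=1/(2c)$. Insert at the origin a fan from $w_0(0)$ to $z_0(0)$, and solve (2.4) until its leading edge returns.

Since $w_0'$ and $z_0'$ are $O(\epsilon)$, the rays issued from the initial line keep $p,q=\frac12+O(\epsilon)$. The solution is thus Lipschitz ahead of the fan, and $\dot\Theta=1+O(\epsilon)$ at the source.

The trace at the source takes the values $z_0(x)$ as $x$ goes from $0$ to $1$, and then $h(w_0(x))$ as $x$ goes back to $0$. It is continuous by the drain condition, and it is nonincreasing. The first waveform therefore satisfies $3\delta\le u_0\le1/(3\delta)$ and $0\le u_0'\le5/\eta$, so it belongs to $\mathcal S$. Section 4.1 and Proposition 4.3 give the conclusion. ∎

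## Appendix A. Frequency vs. current

The viscous simulations of [12] show a frequency that decreases with the current. For the solutions of Theorem 1, we prove
$$
T=4+A_*^2\Big(\frac b4+\frac{9\,\tilde b}{8(3-2\ln2)}\Big)M+O(M^{3/2}),\qquad \tilde b=(1-\ell)(4-3\ell)-\ell_1 . \tag{A.1}
$$
For $P=n^\gamma/\gamma$ with $\gamma\ge1$ we have $b\ge5/4$ and $\tilde b\ge-1/12$. The correction is then positive, in agreement with those simulations.

Fix a round trip with values $R$ and $R'=h(R)$. Consider the form $\varpi=Q_+t_\beta\,d\beta+Q_-t_\alpha\,d\alpha$, where
$$
\begin{aligned}
Q_+&=\lambda_+(R,z)+\tfrac14\ell(1-\ell)\big[(w+z)^2-(R+z)^2\big],\\
Q_-&=-\lambda_-(w,R')+\tfrac14\ell(1-\ell)\big[(w+z)^2-(w+R')^2\big].
\end{aligned}
$$
It equals $dx$ on the outward leg and $-dx$ on the return leg, so its integral along the round trip is $2$.

Both $\partial_wQ_+$ and $\partial_zQ_-$ equal $\frac L{2c}(Q_+-Q_-)+O(\epsilon^2)$. By (2.4) and (2.5), $d\varpi$ has total mass $O(\epsilon^3)$. Along the shock, $\varpi=(Q_-+O(\epsilon^2))dt$, and $Q_-$ jumps by $O(\epsilon^2)$. The shock lasts a time $O(\epsilon)$, so it also contributes $O(\epsilon^3)$.

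On the source, where $w=z=g$,
$$
\varpi=\tfrac12\big[Q_++Q_--v(Q_+-Q_-)\big]dt=\Big[1+\ell R+\frac{\ell_1-\ell(1-\ell)}4R^2-\frac{\tilde b}4g^2+O(\epsilon^3)\Big]dt .
$$
By Stokes' formula, the round trip lasts
$$
2-2\ell R+\frac b2R^2+\frac{\tilde b}4\int g^2\,dt+O(\epsilon^3).
$$

In the periodic solution, the ray $\beta_1-2$ belongs to the fan, since otherwise (4.2) would give $\hat u(0)>u(0)$. It joins two consecutive impacts in two round trips and has $R=-\epsilon A_*/2+O(\epsilon^2)$. Hence
$$
T=4+\frac b4A_*^2\epsilon^2+\frac{\tilde b}4\int_0^Tg^2\,dt+O(\epsilon^3).
$$
One round trip changes $g$ to $-g+O(\epsilon^3)$ and, by (2.7), changes $d\Theta$ to $(1+O(\epsilon))d\Theta+O(|dR|)$. So $\int_0^Tg^2dt=4\epsilon^2\int_0^1u_*^2\,dy+O(\epsilon^3)$. Finally,
$$
\int_0^1u_*^2\,dy=\int_{A_*/2}^{A_*}u^2F'(u)\,du=\frac{9A_*^2}{8(3-2\ln2)},
$$
which proves (A.1).
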